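\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On decomposing any operator as a sum of operators\\ in prescribed similarity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every square matrix is a linear combination of three idempotents. For bounded operators on a separable
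infinite-dimensional Hilbert space, we solve the corresponding problem for arbitrary summands:
every operator is a sum of operators similar to $T_1,\dots,T_k$ if and only if $\sum(1-1/d_i)>2$,
where $d_i$ is the degree of $T_i$ modulo the compact operators.
We also show that every operator which is not scalar plus compact is a linear combination of three idempotents,
that four are needed in general, and that every invertible operator is a product of five involutions, which is optimal.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space, and $\B$ is the algebra of its
(bounded) operators. We write $A\sim B$ when $A=GBG^{-1}$ for some bounded isomorphism $G$.

\vskip 2mm
\noindent
Rabanovich \cite{Rab1} proved in characteristic $0$, and de Seguins Pazzis \cite{dSP} over every field, that each square
matrix is a linear combination of three idempotents. The same is true for the endomorphisms of an
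infinite-dimensional vector space \cite{dSPinf}. We want to find the least integer $\ell(H)$ such that each
element of $\B$ is a linear combination of $\ell(H)$ idempotents of $\B$. More generally, we ask which lists
of similarity classes add up to the whole of $\B$. The answer depends on a single invariant of each class.

\begin{Def}
The \textbf{essential degree} $d(T)$ of $T\in\B$ is the least degree of a non-zero polynomial $p$ such that $p(T)$
is compact. If there is no such polynomial, then $d(T)=\infty$ and $1/d(T)=0$.
\end{Def}

\noindent Thus $d(T)=1$ means that $T$ is scalar plus compact.

\begin{theo}[Main theorem]\label{main}
For $T_1,\dots,T_k$ in $\B$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item Every operator is a sum $A_1+\dots+A_k$ with $A_i\sim T_i$ for all $i$.
\item Every scalar operator is such a sum.
\item $\displaystyle\sum_{i=1}^k\Bigl(1-\frac1{d(T_i)}\Bigr)>2$.
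\end{enumerate}
\end{theo}

\begin{cor}\label{single}
If $d(T)\geq2$, the least $k$ such that every operator is a sum of $k$ operators similar to $T$ is
$5$ when $d(T)=2$, it is $4$ when $d(T)=3$, and it is $3$ when $d(T)\geq4$.
\end{cor}

As in \cite{dSP}, for non-zero scalars $a,b,c$, an \textbf{$(a,b,c)$-composite} is an operator $aP+bQ+cR$ in which
$P,Q,R$ are idempotents.

\begin{theo}\label{idem}
One has $\ell(H)=4$, and three idempotents suffice for every operator $T$ that is not scalar plus compact. In detail:
\begin{enumerate}[(a)]
\item If $d(T)\geq3$, then $T$ is an $(a,b,c)$-composite for all non-zero $a,b,c$, and it is a sum of three square-zero operators.
\item If $d(T)=2$ and $T^2-sT$ is scalar plus compact, then $T$ is an $(a,b,c)$-composite for all non-zero $a,b,c$ with $a+b+c=s$.
\item No operator $\lambda+\diag(1,\frac12,\frac13,\dots)$, with $\lambda\in\C$, is a linear combination of three idempotents.
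\end{enumerate}
\end{theo}

\begin{theo}\label{invol}
Every invertible operator is a product of five involutions, and of four if it is not scalar plus compact.
Both numbers are optimal.
\end{theo}

Theorem \ref{main} is an operator counterpart of the additive Deligne--Simpson problem \cite{Kostov,CB}.
Here are the closest earlier results that we know of (see \cite{Wu} for a survey of the older ones).
Every operator is a sum of five idempotents and of five square-zero operators (Pearcy and Topping \cite{PT}).
Five non-zero idempotents can add up to zero, but four cannot \cite{BES}, and the sums of four square-zero operators
are the commutators \cite{WW}. Magajna \cite{Mag} wrote every operator as a sum of three operators similar to suitably
chosen positive ones. In the situation of Corollary \ref{single}, Davidson and Marcoux \cite{DM} obtained eight summands.
Rabanovich \cite{Rab2} showed that an operator which is not scalar plus compact is a linear combination of three
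idempotents provided that it is similar to a diagonal operator. The inequality $\ell(H)\leq4$ is within
reach of the methods of \cite{PT}, and we make no claim to it. Finally, Radjavi \cite{Rad} proved that seven
involutions suffice in Theorem \ref{invol}, and it was known that four do not (see \cite{dSPinv}).

\vskip 2mm
\noindent We proceed in four steps:
\begin{enumerate}[(1)]
\item Section \ref{known} states the results that we borrow.
\item Section \ref{lower} contains the negative results. They come from two kinds of traces,
one produced by polynomial growth and the other by the harmonic series.
\item Sections \ref{keysec} and \ref{sumsec} prove that (iii) implies (i), which is the heart of the matter.
Up to similarity, $T_i/t$ tends to a nilpotent operator as $t\to\infty$. We show that these nilpotent operators
have conjugates with sum zero, and that this property survives every small perturbation.
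\item Sections \ref{idemsec} and \ref{involsec} deal with idempotents and involutions.
\end{enumerate}

\section{Additional notation}

Scalars are identified with scalar operators, $[x,y]:=xy-yx$, and $\sigma(x)$ is the spectrum of $x$.
We identify $\B(H^n)$ with $\Mat_n(\B)=\Mat_n(\C)\otimes\B$. The map $\Tr:\Mat_n(\B)\to\B$ is the sum of the diagonal
entries, and $\tr$ is the trace in finite dimension.

\vskip 2mm
\noindent
The nilpotent Jordan block $J_d\in\Mat_d(\C)$ acts on the standard basis by
$e_1\mapsto e_2\mapsto\dots\mapsto e_d\mapsto0$. We put
$$S_d:=(J_d\oplus0)\otimes1\in\Mat_{d+1}(\B).$$
Since $H^m\cong H$, we have $N\otimes1\sim S_d$ for every nilpotent matrix $N$ that consists of $m\geq1$
Jordan blocks of size $d$ and one further block of size $1$.

\vskip 2mm
\noindent
We denote by $\calL$ the ideal of compact operators whose $n$-th singular value is $O(1/n)$.
An \textbf{eigenvalue sequence} $(\lambda_n(K))_{n\geq1}$ of a compact operator $K$ lists its non-zero eigenvalues, with algebraic
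multiplicities, by non-increasing modulus; it is completed by zeros if necessary. We let $\calL_0$ be the set of those $K\in\calL$
whose eigenvalue sequences have bounded partial sums.

\section{On sums of algebraic elements and sums of eigenvalues}\label{known}

We rely on four known theorems.

\begin{theo}[Kostov, Crawley-Boevey {\cite[Theorem 1 and \S5]{CB}}]\label{CBthm}
Consider $k$ similarity classes of nilpotent matrices of $\Mat_n(\C)$ whose ranks have a sum greater than $2n$.
Then they contain matrices $N_1,\dots,N_k$ with sum zero and with no common non-trivial invariant subspace.
\end{theo}

\noindent (The condition in \cite{CB} is that the sum of the ranks be at least $2n$, with two families of
exceptions. In both families that sum equals $2n$.)

\begin{theo}[Vlasenko, Mellit, Samoilenko \cite{VMS}]\label{growth}
Let $p_1,\dots,p_k$ be polynomials whose list of degrees is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and let $\mu\in\C$.
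The algebra with generators $x_1,\dots,x_k$ and relations $p_i(x_i)=0$, $\sum x_i=\mu$ has polynomial growth: the
dimension of the span of the words of length at most $m$ is bounded by a polynomial in $m$.
\end{theo}

\begin{theo}[{\cite[\S2 and Theorem 3.3]{KLPS}}]\label{kalton}
For all $K\in\calL$, one has $\lambda_n(K)=O(1/n)$. The set $\calL_0$ is the linear span of the commutators $[A,K]$
with $A\in\B$ and $K\in\calL$. In particular, it is a linear subspace.
\end{theo}

\begin{theo}[Rosenblum \cite{Ros}]\label{rosen}
In a unital Banach algebra, the spectrum of the map $x\mapsto ax-xb$ is contained in $\sigma(a)-\sigma(b)$.
\end{theo}

\noindent Theorem \ref{CBthm} will be used through the following consequence.

\begin{cor}\label{model}
Let $d_1,\dots,d_k$ be positive integers with $\kappa:=\sum(1-1/d_i)>2$. Then there are $n\geq1$ and
$N_1,\dots,N_k\in\Mat_n(\C)$ such that $N_i\otimes1\sim S_{d_i}$ for all $i$ and:
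\begin{itemize}
\item[(A)] $N_1+\dots+N_k=0$, and only the scalar matrices commute with all the $N_i$;
\item[(B)] the dimensions of the similarity classes of the $N_i$ add up to at least $2n^2+2$.
\end{itemize}
\end{cor}

\begin{proof}
Take $n$ large and congruent to $1$ modulo every $d_i$. Consider the class with $m_i=(n-1)/d_i$ Jordan blocks of size
$d_i$ and one further block of size $1$. The ranks add up to $\kappa(n-1)>2n$, so Theorem \ref{CBthm} and Schur's lemma give (A).
The commutant of $N_i$ has dimension $d_im_i^2+2m_i+1=n^2/d_i+O(n)$. The sum in (B) is therefore $\kappa n^2+O(n)$.
\end{proof}

\section{Two lower bounds}\label{lower}

\subsection{A lower bound for the essential degrees}

In Theorem \ref{main}, (i) obviously implies (ii). To see that (ii) implies (iii), put $d_i:=d(T_i)$ and assume that
$\sum(1-1/d_i)\leq2$. Let $\mu=\sum A_i$ be a scalar, with $A_i\sim T_i$. We will bound $|\mu|$ in terms of the $T_i$ alone.

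Let $x_i$ be the image of $A_i$ in the Calkin algebra. Its spectrum and its annihilating polynomials depend only on $T_i$.
An index with $d_i=1$ merely shifts $\mu$ by a fixed scalar, so we may assume that $2\leq d_1\leq\dots\leq d_k$. Then $k\leq4$.

\begin{enumerate}
\item Assume $k\leq2$. Then $\mu\in\sum\sigma(x_i)$, and we are done.

\item Assume $k=3$ and $d_1=d_2=2$. After shifting by fixed scalars, we have $x_1^2=\alpha$ and $x_2^2=\beta$ with
$\alpha,\beta\in\C$. The elements $u:=x_1+x_2=\mu-x_3$ and $v:=x_1-x_2$ satisfy
$$uv+vu=2(\alpha-\beta)\quad\text{and}\quad u^2+v^2=2(\alpha+\beta).$$
If $|\mu|$ exceeds the spectral radius of $x_3$, then $\sigma(u)\cap\sigma(-u)=\emptyset$. By Theorem \ref{rosen},
the first equation forces $v=(\alpha-\beta)u^{-1}$. The second one becomes $u^4-2(\alpha+\beta)u^2+(\alpha-\beta)^2=0$.
So $\mu-\sigma(x_3)$ lies in a fixed finite set, which bounds $\mu$.

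\item In all other cases, $(d_1,\dots,d_k)$ is termwise at most one of the four lists of Theorem \ref{growth}.
Fix polynomials $p_i$ with the degrees in that list and with $p_i(T_i)$ compact. Let $\rho_i$ be the largest modulus of a root of $p_i$.

Represent the Calkin algebra unitally and isometrically on a Hilbert space, and take a non-zero vector $\xi$.
Let $V_m$ be the span of the images of $\xi$ under the words of length at most $m$ in the $x_i$, and put $v_m:=\dim V_m$.
By Theorem \ref{growth}, $\limsup v_{m-6}/v_m=1$.

Let $y_i$ be the compression of $x_i$ to $V_m$. On $V_{m-6}$ we have $p_i(y_i)=p_i(x_i)=0$. Hence at least $v_{m-6}$
eigenvalues of $y_i$, counted with multiplicities, are roots of $p_i$. The other ones have modulus at most $\|x_i\|$.
Taking traces in $\sum y_i=\mu$, we find
$$|\mu|\leq\sum_i\rho_i+\Bigl(1-\frac{v_{m-6}}{v_m}\Bigr)\sum_i\|x_i\|.$$
It follows that $|\mu|\leq\sum\rho_i$.
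\end{enumerate}

\subsection{A lower bound for $\ell(H)$}\label{lowerell}

The harmonic series diverges, so Theorem \ref{idem}(c) is a special case of the next result.

\begin{prop}\label{obstruction}
Let $K\in\calL$ and $\lambda\in\C$. If $\lambda+K$ is a linear combination of three idempotents, then $K\in\calL_0$.
\end{prop}

The proof uses the familiar symmetry of the spectrum of a linear combination of two idempotents
(compare \cite[\S3]{dSP}), in the following form.

\begin{lemme}\label{sym}
An operator $K\in\calL$ belongs to $\calL_0$ in each of the following cases:
\begin{enumerate}[(i)]
\item Some $w\in\B$ anticommutes with $K$ and is one-to-one on the generalized eigenspace $E_\nu$ of $K$ for all but
finitely many $\nu\neq0$.
\item $K=P-Q$, where $P$ and $Q$ are idempotents.
\item $K=uC$, where $u^2=1$ and $C=\frac12(uy+yu)-\gamma$, with $\gamma\in\C$ and $y^2=\beta\in\C$.
\end{enumerate}
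\end{lemme}

\begin{proof}
(i) As $w$ maps $E_\nu$ into $E_{-\nu}$, we have $\dim E_\nu=\dim E_{-\nu}$ with finitely many exceptions.
In $\sum_{j\leq n}\lambda_j(K)$, the terms of modulus greater than $|\lambda_n(K)|$ thus cancel out up to a bounded amount.
The other terms contribute at most $n|\lambda_n(K)|$, which is bounded by Theorem \ref{kalton}.

(ii) The operator $w:=1-P-Q$ anticommutes with $K$, and $w^2=1-K^2$. So (i) applies.

(iii) The operator $C$ commutes with $u$ and $y$. Hence $w:=\frac12(y-uyu)$, which anticommutes with $u$, anticommutes with $K$.
One computes $w^2=\beta-(C+\gamma)^2$. Since $C$ commutes with $K$ and $C^2=K^2$, the eigenvalues of $C$ on $E_\nu$ are
among $\pm\nu$. So $w$ is one-to-one on $E_\nu$ unless $(\gamma\pm\nu)^2=\beta$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
Write $\lambda+K=aP+bQ+cR$. As $0$ is an idempotent, we may assume $abc\neq0$. The operators
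$x:=a(P-\frac12)$, $y:=b(Q-\frac12)$ and $z:=c(R-\frac12)$ have scalar squares, and $x+y+z=\mu+K$ for some $\mu\in\C$.
Expanding $(x+y-\mu)^2=(K-z)^2$ gives
\begin{equation}\label{rel}
xy+yx-2\mu(x+y)\in\C+\calL.
\end{equation}
The same holds for the pairs $(x,z)$ and $(y,z)$. By Theorem \ref{kalton}, it suffices to write $K$ as a linear combination of elements of $\calL_0$.

\begin{itemize}
\item \emph{The case $\mu=0$.} \\
Put $u:=2P-1$. By \eqref{rel}, there are scalars $\gamma,\gamma'$ such that
$C:=\frac12(uy+yu)-\gamma$ and $C':=\frac12(uz+zu)-\gamma'$ belong to $\calL$. Then
$$\tfrac12(K+uKu)=\bigl(\tfrac a2+\gamma+\gamma'\bigr)u+uC+uC'.$$
The coefficient of $u$ vanishes because $u$ is not compact. Therefore
$K=\frac12(K-uKu)+uC+uC'$. The first term anticommutes with $u$, so Lemma \ref{sym} applies to all three.

\item \emph{The case $\mu\neq0$.} \\
As $xy+yx$ commutes with $x$, \eqref{rel} gives $[x,y]\in\calL$. Thus $P,Q,R$ commute pairwise modulo $\calL$.
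We replace them with idempotents that commute exactly.

If $X^2-X\in\calL$, then $\sigma(X)$ can only accumulate at $0$ and $1$. Take a locally constant function $f$ near
$\sigma(X)\cup\{0,1\}$, with values in $\{0,1\}$, such that $f(0)=0$ and $f(1)=1$. Then $f(X)$ is an idempotent that commutes
with the commutant of $X$. Moreover $f(X)-X\in\calL$, because $\zeta^2-\zeta$ divides $f(\zeta)-\zeta$.

With $X=PQP+(1-P)Q(1-P)$, this yields an idempotent $Q'\in Q+\calL$ that commutes with $P$. Next take $X=\sum ERE$,
where $E$ runs over the four products of $P$ or $1-P$ with $Q'$ or $1-Q'$. This yields an idempotent $R'\in R+\calL$ that
commutes with $P$ and $Q'$. Now
$$K=b(Q-Q')+c(R-R')+(aP+bQ'+cR'-\lambda).$$
Lemma \ref{sym} applies to $Q-Q'$ and $R-R'$. The last term lies in $\calL$ and has a finite spectrum, so it lies in $\calL_0$. \qedhere
\end{itemize}
\end{proof}

\section{A review of two surjectivity results, and the key lemma}\label{keysec}

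The first lemma is a form of Graves' theorem \cite{Graves}. The second one is due to Popa \cite{Popa} (see also \cite{Tao}).
We include their short proofs.

\begin{lemme}\label{graves}
Let $G:E\to E'$ be a holomorphic map between Banach spaces. Assume that $G(p)=0$ and that the differential $dG(p)$ is onto.
Then there exists $\varepsilon>0$ such that every holomorphic map $\widetilde G:E\to E'$ with $\|\widetilde G-G\|\leq\varepsilon$
on the closed unit ball centered at $p$ has a zero.
\end{lemme}

\begin{proof}
Put $\Lambda:=dG(p)$. Choose $c>0$ such that every $y\in E'$ is $\Lambda h$ for some $h$ with $\|h\|\leq c\|y\|$.
Choose $r\in(0,\frac12]$ with $\|dG-\Lambda\|\leq\frac1{4c}$ on the closed ball of radius $r$ centered at $p$, and put
$\varepsilon:=\min(\frac1{8c},\frac r{2c})$. By Cauchy's inequality, $\|d\widetilde G-\Lambda\|\leq\frac1{2c}$ on that ball.
Define $p_0:=p$ and $p_{m+1}:=p_m+h_m$, where $\Lambda h_m=-\widetilde G(p_m)$ and $\|h_m\|\leq c\|\widetilde G(p_m)\|$.
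By induction, $p_m$ stays in the ball and $\|\widetilde G(p_m)\|\leq2^{-m}\varepsilon$. So $(p_m)$ converges to a zero of $\widetilde G$.
\end{proof}

\begin{lemme}\label{popa}
If $u,v\in\B$ are isometries with orthogonal ranges, then $(x,y)\mapsto[u,x]+[v,y]$ maps $\B^2$ onto $\B$.
\end{lemme}

\begin{proof}
The pair $(-\frac12zu^*,-\frac12zv^*)$ is mapped to $z-\frac12(uzu^*+vzv^*)$. This is an invertible function of $z\in\B$
because $\|uzu^*+vzv^*\|=\|z\|$.
\end{proof}

\noindent We come to the key of Theorem \ref{main}.

\begin{lemme}[Stability lemma]\label{key}
Let $N_1,\dots,N_k\in\Mat_n(\C)$ satisfy conditions {\rm (A)} and {\rm (B)} of Corollary \ref{model}.
If $A_1,\dots,A_k\in\Mat_n(\B)$ are close enough in norm to $N_1\otimes1,\dots,N_k\otimes1$, then
there are operators $A'_i\sim A_i$ with $A'_1+\dots+A'_k=0$.
\end{lemme}

The linearized equation cannot be solved in general, since its right-hand side must lie in $\Ker\Tr$.
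We overcome this obstruction with the second-order term. As in the deformation theory of representations \cite{Goldman},
that term is governed by an alternating form. Condition (B) gives this form enough rank for Lemma \ref{popa} to apply.

\begin{proof}
\emph{Step 1: an alternating form.}
For $\xi,\eta\in\Mat_n(\C)^k$, put
$$L(\xi):=\sum_i[\xi_i,N_i],\qquad
\omega(\xi,\eta):=\sum_i\tr\bigl(N_i[\xi_i,\eta_i]\bigr)=\sum_i\tr\bigl([N_i,\xi_i]\,\eta_i\bigr).$$
For the trace form, the orthogonal of the range of $L$ is the common commutant of the $N_i$. By (A), this range is
the space of traceless matrices, so $Z:=\Ker L$ has codimension $n^2-1$.

The radical of the alternating form $\omega$ is the product of the commutants of the $N_i$. By (B), $\omega$ has rank at
least $2n^2+2$. Its restriction to $Z$ thus has rank at least $2n^2+2-2(n^2-1)=4$. We can therefore choose
$\xi,\eta,\xi',\eta'\in Z$ with $\omega(\xi,\eta)=\omega(\xi',\eta')=1$ and with $\xi,\eta$ orthogonal to $\xi',\eta'$.

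\vskip 2mm
\noindent\emph{Step 2: the second-order expansion.}
For $X\in\Mat_n(\B)^k$, we have
$$F(X):=\sum_ie^{X_i}(N_i\otimes1)e^{-X_i}=F_1(X)+F_2(X)+O(\|X\|^3)$$
near $0$, where $F_1=L\otimes\mathrm{id}_\B$ and $F_2(X)=\frac12\sum_i[X_i,[X_i,N_i\otimes1]]$.
The map $F_1$ vanishes on $Z\otimes\B$, and its range is $\Ker\Tr$.

Let $X=\sum_a\zeta^a\otimes x_a$, with $\zeta^a\in\Mat_n(\C)^k$ and $x_a\in\B$. Then
$$F_2(X)=\sum_{a,b}\sum_i\bigl(\tfrac12\zeta_i^a\zeta_i^bN_i-\zeta_i^aN_i\zeta_i^b+\tfrac12N_i\zeta_i^a\zeta_i^b\bigr)\otimes x_ax_b,$$
whence $\Tr F_2(X)=\sum_{a,b}\omega(\zeta^a,\zeta^b)\,x_ax_b$. Take $u,v$ as in Lemma \ref{popa} and put
$z_0:=\xi\otimes u+\xi'\otimes v$. We obtain
\begin{equation}\label{quad}
\Tr F_2(z_0+\eta\otimes x+\eta'\otimes y)=[u,x]+[v,y]\qquad\text{for all $x,y\in\B$.}
\end{equation}

\vskip 2mm
\noindent\emph{Step 3: a regular zero.}
On the Banach space $E:=(Z\otimes\B)\times\Mat_n(\B)^k$, consider the map
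$$G(z,w):=F_2(z)+F_1(w)\in\Mat_n(\B).$$
By \eqref{quad}, $\Tr F_2(z_0)=0$. Hence $G$ vanishes at some point $p=(z_0,w_0)$.
The range of $dG(p)$ contains the range $\Ker\Tr$ of $F_1$. Moreover, $\Tr\circ\,dG(p)$ is onto, by \eqref{quad} and Lemma \ref{popa}.
So $dG(p)$ is onto. Let $\varepsilon$ be given by Lemma \ref{graves}.

\vskip 2mm
\noindent\emph{Step 4: rescaling.}
As $F_1(z)=0$, the map $(z,w)\mapsto s^{-2}F(sz+s^2w)$ tends to $G$ when $s\to0$, uniformly on bounded subsets of $E$.
Fix $s>0$ for which the difference is at most $\varepsilon/2$ on the unit ball centered at $p$.
If the $A_i$ are close enough to the $N_i\otimes1$, then the holomorphic map
$$\widetilde G(z,w):=s^{-2}\sum_ie^{sz_i+s^2w_i}\,A_i\,e^{-sz_i-s^2w_i}$$
differs from $G$ by at most $\varepsilon$ on that ball. It therefore has a zero, which proves the lemma.
\end{proof}

\section{Every operator is a sum of operators in the prescribed classes}\label{sumsec}

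It remains to bring an arbitrary operator close to $S_d$. For $d=2$, the reduction below goes back to Brown and Pearcy \cite{BP}.
Its second part is in the spirit of the theory of closures of similarity orbits \cite{AFHV}.

\begin{lemme}\label{cyclic}
Let $T\in\B$, and let $d$ be a positive integer with $d\leq d(T)$.
\begin{enumerate}[(i)]
\item $T$ is similar to an element of $\Mat_{d+1}(\B)$ with the same first $d-1$ columns as $S_d$.
\item There are operators $T^{(t)}\sim T/t$ that tend to $S_d$ in norm when $t\to+\infty$.
\end{enumerate}
\end{lemme}

\begin{proof}
(i) Fix a free ultrafilter on the positive integers. Let $W$ be the space of weakly null sequences in $H$, modulo those whose
norms tend to $0$ along the ultrafilter. Then $T$ acts on $W$. A non-compact operator maps some weakly null sequence
to a sequence bounded away from $0$. So no non-zero polynomial in $T$ of degree less than $d$ annihilates $W$.

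It follows that some $x\in W$ is annihilated by no such polynomial. Indeed, the least common multiple of the minimal polynomials
of two vectors is again the minimal polynomial of a vector. If all those polynomials had degree less than $d$, one of maximal
degree would annihilate $W$.

Let $(x_l)$ represent $x$. Along the ultrafilter, the Gram matrix of $(x_l,Tx_l,\dots,T^{d-1}x_l)$ tends to a positive definite
matrix $\Gamma$. As $(x_l)$ is weakly null, the limit is unchanged if we project the $x_l$ on the orthogonal complement of
a fixed finite-dimensional subspace. We can thus choose vectors $f_1,f_2,\dots$ inductively so that:
\begin{itemize}
\item $f_m$ is orthogonal to $T^{*i}T^jf_l$ for all $l<m$ and all $0\leq i,j<d$;
\item the Gram matrix of $(f_m,Tf_m,\dots,T^{d-1}f_m)$ lies between $\frac12\Gamma$ and $2\Gamma$.
\end{itemize}
These $d$-tuples span mutually orthogonal subspaces. Let $M$ be the closed span of the $f_{2m}$. The map
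$(y_0,\dots,y_{d-1})\mapsto\sum T^jy_j$ is then bounded below on $M^d$, and the orthogonal complement $M'$ of its range
is infinite-dimensional. Conjugating $T$ by the resulting isomorphism $M^d\oplus M'\to H$ proves (i).

(ii) Conjugate the matrix given by (i) by $\diag(1,t,\dots,t^{d-2},t^{d-1},t^{d-1})$. The first $d-1$ columns are multiplied
by $t$. The entries of the last two columns are multiplied by non-positive powers of $t$. Now divide by $t$.
\end{proof}

\noindent We can now finish the proof of Theorem \ref{main}. Assume (iii), and let $A\in\B$. Put $T_{k+1}:=-A$.
Choose positive integers $d_i\leq d(T_i)$, for $1\leq i\leq k+1$, with $\sum(1-1/d_i)>2$, and take matrices $N_1,\dots,N_{k+1}$
as in Corollary \ref{model}.

Since $N_i\otimes1\sim S_{d_i}$, Lemma \ref{cyclic} provides operators similar to $T_i/t$ that
tend to $N_i\otimes1$ as $t\to+\infty$. For large $t$, Lemma \ref{key} yields operators similar to the $T_i/t$ with sum zero.
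Multiply them by $t$, and conjugate them simultaneously so that the last one becomes $-A$. This is the required decomposition of $A$.

Corollary \ref{single} follows by solving the inequality $k\,(1-1/d(T))>2$.

\section{Every operator is a linear combination of four idempotents}\label{idemsec}

Fix $T\in\B$, and let $P_0$ be an idempotent whose range and kernel are infinite-dimensional. Note that $d(P_0)=2$.

\subsection{When the essential degree of $T$ is at least $3$}

Since $\frac23+\frac12+\frac12+\frac12>2$, Theorem \ref{main} shows that $0$ is a sum of operators similar to
$-T$, $aP_0$, $bP_0$ and $cP_0$. Hence $T$ is an $(a,b,c)$-composite. The same argument applies to three non-compact square-zero operators.
This proves Theorem \ref{idem}(a).

\subsection{When the essential degree of $T$ is $2$}

This is a borderline case of Theorem \ref{main}. As in \cite{dSP}, we look for an idempotent $P$ such that $T-aP$ is a
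linear combination of two idempotents. As in \cite{PT}, this leads to a commutator equation, which we solve by the method of \cite{BHP}.

\begin{lemme}\label{comm}
Let $Y=(0\oplus E)+K$ act on $H^2$, with $E\in\B$ and $K$ compact. Then $Y=XV-VX$ for some operator $X$ and some
isometry $V$ of $H^2$ with range $H\oplus0$.
\end{lemme}

\begin{proof}
Let $(f_m)$ be an orthonormal basis of $H\oplus0$. Since $K$ is compact, the indices can be split into infinite sets
$I_1,I_2,\dots$ such that $\sum_{m\in I_j}(\|Kf_m\|+\|K^*f_m\|)\leq2^{-j}$ for all $j\geq2$.
Let $H_j$ be the closed span of the $f_m$ with $m\in I_j$, let $H_0:=0\oplus H$, and let $\pi_j$ be the orthogonal projection on $H_j$.
Put $Y_{ij}:=\pi_iY\pi_j$. Then $\|Y_{ij}\|\leq2^{-\max(i,j)}$ whenever $\max(i,j)\geq2$, so $\sum\|Y_{ij}\|<\infty$.

Let $V$ map $H_j$ isometrically onto $H_{j+1}$ for all $j\geq0$. The operator $V^mY_{ij}V^{*m}$ maps $H_{j+m}$ into
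$H_{i+m}$ and vanishes on the other summands. Hence $\sum_{m\geq0}V^mY_{ij}V^{*m}$ converges strongly to an operator of norm
$\|Y_{ij}\|$. The sum $Y'$ of these operators over all $(i,j)$ satisfies $Y'-VY'V^*=Y$. Take $X:=Y'V^*$.
\end{proof}

\noindent Let $s,a,b,c$ be as in Theorem \ref{idem}(b). By Lemma \ref{cyclic}, we may assume that
$$T=\begin{bmatrix}0&*&*\\1&D_{11}&D_{12}\\0&D_{21}&D_{22}\end{bmatrix}.$$
Conjugating by $(y_0,y_1,y_2)\mapsto(y_0+D_{12}y_2,y_1,y_2)$, we may also assume that $D_{12}=0$.
The first column of $T^2-sT$ shows that $D_{11}-s$ and $D_{21}$ are compact. So Lemma \ref{comm} applies to $D-s$, where
$D:=(D_{ij})$, and gives $D-s=XV-VX$.

The lower left block $C:H\to H^2$ of $T$ is an isometry with the same range as $V$. We identify $H$ with $H^2$ through
the unitary operator $V^*C$, so that $T=\begin{bmatrix}0&*\\V&D\end{bmatrix}$. Put $U:=(V-1)/a$ and
$$P:=\begin{bmatrix}X\\1\end{bmatrix}\begin{bmatrix}U&1-UX\end{bmatrix}.$$
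The product of these two factors in the reverse order is $1$, so $P$ is an idempotent. Moreover,
$$T-aP=\begin{bmatrix}X-XV&*\\1&D-a+VX-X\end{bmatrix},$$
and the diagonal entries add up to $s-a=b+c$. Conjugation by
$\left[\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right]$ adds $h$ to the first diagonal entry and subtracts it from the second.
Hence, for some operator $Z$,
$$T-aP\sim\begin{bmatrix}b&Z\\1&c\end{bmatrix}
=b\begin{bmatrix}1&0\\1/b&0\end{bmatrix}+c\begin{bmatrix}0&Z/c\\0&1\end{bmatrix}.$$
The last two matrices are idempotents, which proves Theorem \ref{idem}(b).

\subsection{When the essential degree of $T$ is $1$}

Here $d(T-P_0)=2$, so $T$ is a linear combination of four idempotents. Together with Section \ref{lowerell}, this
gives $\ell(H)=4$ and completes the proof of Theorem \ref{idem}.

\section{Every invertible operator is a product of five involutions}\label{involsec}

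We pass from sums to products through the monodromy of a Fuchsian system, as is classical for matrices \cite{Kostov}.
Let us call $T$ \textbf{admissible} when $0$ lies in the unbounded component of $\C\smallsetminus\sigma(T)$.

\begin{prop}\label{mult}
Let $T_1,\dots,T_k$ be admissible operators with $\sum(1-1/d(T_j))>2$. Then $M_1\cdots M_k=1$ for some operators $M_j\sim T_j$.
\end{prop}

\begin{proof}
There is a holomorphic logarithm near $\sigma(T_j)$. Put $A_j:=\frac1{2\pi i}\log T_j$. No two points of $\sigma(A_j)$
differ by a non-zero integer. Also $d(A_j)\geq d(T_j)$: if $d(A_j)$ is finite, the image of $A_j$ in the Calkin algebra generates
a unital algebra of that dimension, and this algebra contains the image of $T_j=e^{2\pi iA_j}$.
By Theorem \ref{main}, there are operators $B_j\sim A_j$ with sum zero.

Consider the equation
$$Y'(z)=\sum_{j=1}^k\frac{B_j}{z-j}\,Y(z)$$
in $\B$. Its coefficient is $O(z^{-2})$ at infinity, so $\infty$ is a regular point. The monodromies along standard loops
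around $1,\dots,k$ therefore have product $1$ in a suitable order. The order is irrelevant, since conjugacy classes
of a group commute as subsets. It remains to show that the monodromy around $j$ is similar to $T_j$.

Put $\zeta:=z-j$, and write the coefficient as $B_j/\zeta+\sum_{r\geq0}E_r\zeta^r$. We look for a solution
$\bigl(\sum_{m\geq0}\Phi_m\zeta^m\bigr)\zeta^{B_j}$ with $\Phi_0=1$. The equation reads
$$m\,\Phi_m-[B_j,\Phi_m]=\sum_{r<m}E_{m-1-r}\Phi_r\qquad(m\geq1).$$
By Theorem \ref{rosen}, each map $\Phi\mapsto m\Phi-[B_j,\Phi]$ is invertible. The Neumann series for large $m$ shows that
the inverses have norm at most $c/m$ for some constant $c$. So the $\Phi_m$ exist. Their series converges near $0$, being
majorized by the solution of $\varphi'=c\,(\sum\|E_r\|\zeta^r)\,\varphi$ with $\varphi(0)=1$. We obtain an invertible
local solution whose monodromy is $e^{2\pi iB_j}\sim T_j$.
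\end{proof}

Apply this to an admissible operator $T$ and to copies of the involution $2P_0-1$. We find that $T$ is a product of
three involutions if $d(T)\geq3$, of four if $d(T)=2$, and of five if $d(T)=1$. An invertible operator with $d(T)\leq2$
has a countable spectrum, so it is admissible. The existence part of Theorem \ref{invol} thus follows from one last lemma.

\begin{lemme}
Let $T$ be invertible, with $d(T)\geq3$. Then there is an involution $U$ such that $TU$ is admissible and $d(TU)\geq3$.
\end{lemme}

\begin{proof}
In the basis $(e_1,e_2+e_4,e_2,e_3)$, the lower left $2\times2$ block of $J_3\oplus0$ is the identity. Invertibility is an open
condition, so Lemma \ref{cyclic}(ii) shows that $T$ is similar to an element of $\Mat_2(\B)$ with an invertible lower left
entry. After a diagonal and a unitriangular conjugation, we may assume that
$$T=\begin{bmatrix}0&Z\\1&D\end{bmatrix}.$$
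Then $Z$ is invertible. By the polar decomposition and the spectral theorem, $Z=X^2S$, where $S$ is positive and
invertible and $X$ is unitary with $\re X\geq0$. For $t>0$, consider the involution
$$U_t:=\begin{bmatrix}-1&tX\\0&1\end{bmatrix},\qquad\text{for which}\qquad TU_t=\begin{bmatrix}0&Z\\-1&tX+D\end{bmatrix}.$$
Let $r>0$. Taking a Schur complement and multiplying it by $X^{-1}$, we see that $TU_t+r$ is invertible if and only if
$$t+rX^{-1}+r^{-1}XS+X^{-1}D$$
is invertible.
\begin{itemize}
\item If $r\geq1$, then $t+rX^{-1}$ has an inverse of norm at most $1/t$, and the sum of the other two terms has norm at most $\|S\|+\|D\|$.
\item If $r\leq1$, then $t+r^{-1}XS=S^{-1/2}\bigl(t+r^{-1}S^{1/2}XS^{1/2}\bigr)S^{1/2}$ has an inverse of norm at most
$\|S^{1/2}\|\,\|S^{-1/2}\|/t$, and the sum of the other two terms has norm at most $1+\|D\|$.
\end{itemize}
For all large $t$, the spectrum of $TU_t$ therefore avoids $(-\infty,0]$, and $TU_t$ is admissible.

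If $d(TU_t)\leq2$, the first column of $(TU_t)^2$ shows that $Z$ and $tX+D$ are scalar plus compact. Should this happen for
two values of $t$, then $D$ would be scalar plus compact as well, and we would have $d(T)\leq2$. So $d(TU_t)\geq3$ for some large $t$.
\end{proof}

Finally, we recall why the numbers in Theorem \ref{invol} are optimal. A product of two involutions is similar to its
inverse. If $2=AB$ for two such products, their spectral radii would satisfy both $r(A)=2\,r(B)$ and $r(B)=2\,r(A)$,
which is absurd. So the scalar operator $2$ is not a product of four involutions. Consequently $2(2P_0-1)$, which is not scalar
plus compact, is not a product of three.

\begin{Rem}
We do not know whether Proposition \ref{mult} holds for all invertible operators. Nor have we determined
exactly which operators of essential degree $1$ are linear combinations of three idempotents.
\end{Rem}

\end{document}
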